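\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dem}{dem}

\title{A Short Proof of the Hardness of Bend Minimization in the
  Kandinsky Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bläsius, Brückner, and
  Rutter that bend minimization for plane graphs in the Kandinsky
  model is NP-complete, also when empty faces are permitted or edges
  are limited to one bend.  We reduce directly from planar
  three-dimensional matching and encode each triple by a single vertex
  of degree~9.  The proof shows that it is hard even to decide whether
  the obvious lower bound given by the vertex degrees is attained.
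\end{abstract}

\section{Introduction}
\label{sec:introduction}

In an orthogonal embedding of a planar graph, the edges consist of
horizontal and vertical segments, and the usual objective is to use
few bends.  For a prescribed combinatorial embedding,
Tamassia~\cite{t-87} solved this problem by a minimum cost flow in
which vertices supply right angles and faces consume them.  If the
combinatorial embedding may be chosen, the problem is
NP-hard~\cite{gt-01}.

Vertices drawn as points have room for only four edges.  The Kandinsky
model of Fößmeier and Kaufmann~\cite{fk-95} draws them as squares of
equal size instead and lets edges share a side of a square.  One bend
per edge always suffices in this model~\cite{fkk-97}.  Bend
minimization becomes a flow problem with side constraints.
Eiglsperger~\cite{e-03} found an error in the proposed way of removing
these constraints and designed a 2-approximation.  A more restrictive
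model can be optimized in polynomial time~\cite{bdd-00}.

Bläsius, Brückner, and Rutter~\cite{bbr-14} settled the complexity by
proving NP-completeness, and we know of no proof other than theirs.
It has two stages.  The first reduces \textsc{Planar Monotone 3-Sat}
to the auxiliary problem \textsc{Orthogonal 01-Embeddability}.  It
assembles variables, duplicators, pipes, and clauses from interval
gadgets and four further building blocks, and it uses a flow argument
to close the faces between the gadgets for every satisfying
assignment.  The second stage simulates the auxiliary problem in the
Kandinsky model.  It needs nested corner blockers, a one-bend gadget
with a case analysis, and a charging argument.

\paragraph{Contribution and Outline.}

We prove the same theorem, including its variants, by one direct
reduction.  A vertex of degree~9 forces five bends, and we allow only
these forced bends.  Then each such vertex hands out five tokens to
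its incident faces, and each face must receive a fixed number of them
(Section~\ref{sec:tokens}).  These numbers can be prescribed freely,
subject to having the right sum (Section~\ref{sec:demands}).  A single
vertex now behaves like a triple in a three-dimensional matching
problem (Section~\ref{sec:gadget}), and a single face behaves like an
element (Section~\ref{sec:together}).  Nothing has to be copied or
transported.  The hardness proof uses two earlier results: the
NP-hardness of \textsc{Planar 3DM}~\cite{df-86}, and the realization
theorem of Fößmeier and Kaufmann, on which~\cite{bbr-14} relies as
well.

Several ideas are borrowed.  Tokens correspond to units of flow in the
networks of~\cite{t-87,fk-95}, and the rules for them reflect the side
constraints mentioned above.  Fixing angles with degree-1 vertices and
correcting the rotations of faces along the dual graph both occur
in~\cite{bbr-14}.  Our gadget trades two units in one face for one
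unit in each of two others, as the merger of~\cite{bbr-14} does for
the auxiliary problem.  What is new is that one Kandinsky vertex,
together with a count over all faces, already enforces this trade.  We
do not revisit the other results of~\cite{bbr-14}, namely those on
graphs of maximum degree~4 and the algorithms.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are simple, whereas multigraphs may have loops and parallel
edges.  A \emph{plane} graph or multigraph comes with a combinatorial
embedding and an outer face.  A \emph{leaf} is a vertex of degree~1.
A \emph{wedge} is the space between two consecutive edges around a
vertex.  Thus a vertex $v$ has $\deg(v)$ wedges, each lying in one
face.

\subsection{Kandinsky Embedding}

A \emph{Kandinsky embedding} of a plane graph is a planar drawing with
the given combinatorial embedding and outer face, of the following
kind.  Vertices are axis-parallel squares, called \emph{boxes}, with a
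common side length less than~1 and with centers on the integer grid.
Edges are paths of horizontal and vertical segments on a finer grid.
An edge without bends is \emph{straight}, and a face that contains no
cell of the integer grid is \emph{empty}.  Given a plane graph and an
integer $k$, \textsc{Kandinsky Bend Minimization} asks whether there
is a Kandinsky embedding with at most $k$ bends and no empty face.

The \emph{column} and the \emph{row} of a vertex are the vertical and
the horizontal strip spanned by its box.  Two columns are equal or
disjoint, and so are two rows.  Hence the two end boxes of a straight
edge $vw$ face each other across a rectangle that meets no other box.
We call it the \emph{corridor} of $vw$.  Any other edge on the same
side of $v$ starts in this corridor and cannot end at $w$.  Whether or
not there are empty faces, this shows the following.
\begin{quote}
  $(*)$\quad If a side of a box carries a straight edge $s$, then
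  every other edge on this side bends, and its first bend lies in the
  corridor of~$s$.
\end{quote}

\subsection{Kandinsky Representation}

A wedge that contains $\alpha$ corners of its box has \emph{angle}
$\alpha\cdot 90^\circ$ and \emph{rotation} $2-\alpha$.  A bend has
rotation $1$ on its convex ($90^\circ$) side and $-1$ on its concave
($270^\circ$) side.  A \emph{representation} of a connected plane
graph specifies an angle in $\{0^\circ, 90^\circ, \dots, 360^\circ\}$
for each wedge and a sequence of left and right bends for each edge.
Put $r(f) = 4$ for inner faces and $r(f) = -4$ for the outer face.  We
consider three conditions.
\begin{compactenum}[(1)]
\item The angles around each vertex add up to $360^\circ$.
\item The rotations of the wedges and bends in each face $f$ add up to
  $r(f)$.
\item Each $0^\circ$ wedge can be assigned a bend of its own that is
  the first bend on one of its two edges and is concave on the side of
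  the wedge.
\end{compactenum}
The representation of any Kandinsky embedding, with or without empty
faces, satisfies (1) and~(2), since a box has four corners and the
boundary of a face makes one full turn.  We need (3) only to construct
embeddings.

\begin{theorem}[Fößmeier and Kaufmann~\cite{fk-95}]
  \label{thm:fk}
  Every representation of a connected plane graph that satisfies
  \textup{(1)--(3)} is realized by a Kandinsky embedding without empty
  faces.
\end{theorem}

\section{Complexity}
\label{sec:complexity}

An instance of \textsc{Planar 3DM} consists of disjoint sets $X$, $Y$,
$Z$ of $q$ \emph{elements} each and a nonempty set $T \subseteq X
\times Y \times Z$ of \emph{triples}.  The \emph{incidence graph},
which joins each triple to its three elements, is required to be
planar.  The question is whether there is a \emph{perfect matching},
that is, a set of triples that contains each element exactly once.
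Dyer and Frieze~\cite{df-86} proved that this problem is NP-complete.

\subsection{Tokens}
\label{sec:tokens}

We call vertices of degree~9 \emph{hubs}.  A \emph{hub graph} is a
connected plane graph in which all degrees are $1$, $4$, or $9$ and
any two hubs have distance at least~3.  If a face $f$ has $\ell(f)$
wedges at leaves and $w(f)$ other wedges, its \emph{demand} is
\[
  \dem(f) = r(f) - w(f) + 2\ell(f).
\]

A \emph{token} at a hub is an ordered pair $a \to b$ of consecutive
wedges of this hub, in either direction.  It is \emph{sent} by $a$, it
\emph{crosses} the edge between $a$ and $b$, and it is \emph{received}
by the face containing $b$.  A \emph{distribution} consists of five
tokens at every hub such that
\begin{center}
  no wedge sends two tokens and no edge is crossed by two tokens.
\end{center}
It is \emph{feasible} if every face $f$ receives exactly $\dem(f)$
tokens.

\begin{lemma}
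  \label{lem:tokens}
  For a hub graph $G$ with $h$ hubs, the following are equivalent.
  \begin{compactenum}[(a)]
  \item $G$ has a Kandinsky embedding with at most $5h$ bends,
    possibly with empty faces.
  \item $G$ has a feasible distribution.
  \item $G$ has a Kandinsky embedding with $5h$ bends, at most one
    bend per edge, and no empty face.
  \end{compactenum}
\end{lemma}
\begin{proof}
  A distribution $\tau$ defines a representation $R(\tau)$; see
  Figure~\ref{fig:gadget} for examples.  Wedges that send a token get
  the angle $0^\circ$, wedges at leaves get $360^\circ$, and all other
  wedges get $90^\circ$.  Every crossed edge gets one bend, concave on
  the side of the sender, and all other edges are straight.
  Conditions (1) and~(3) hold by construction.  A sender and its
  concave bend together have rotation $2 - 1 = 1$, like a $90^\circ$
  wedge, and the convex side of this bend adds $1$ to the receiving
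  face.  So the rotations in a face $f$ add up to $w(f) - 2\ell(f)$
  plus the number of tokens that $f$ receives.  Therefore $R(\tau)$
  satisfies~(2) if and only if $\tau$ is feasible.

  By Theorem~\ref{thm:fk}, (b) implies~(c), and clearly (c)
  implies~(a).  To see that (a) implies~(b), it suffices to show that
  an embedding with at most $5h$ bends has representation $R(\tau)$
  for some distribution~$\tau$.

  By~$(*)$, each side of a box carries at most one straight edge, so
  at least five edges of each hub bend.  No edge joins two hubs, so
  this uses up all $5h$ bends.  Hence every hub has one straight edge
  on each of its four sides and five edges with exactly one bend, and
  all edges not incident to a hub are straight.

  Let $e = vu$ be a bent edge at a hub $v$, say on the top side of
  $v$, and let $s$ be the straight edge on that side.  The bend of $e$
  lies in the square $Q$ where the column of $v$ meets the row of $u$.
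  By~$(*)$, $Q$ is part of the corridor of $s$, so it contains no box
  and $s$ runs through it from bottom to top.  This has two
  consequences.

  First, $e$ is the only edge on its side of $u$.  Indeed, another
  edge on that side would be straight, as $u$ is not a hub and has no
  hub other than $v$ as a neighbor.  By~$(*)$ it would run through $Q$
  horizontally and cross~$s$.  Since two straight edges cannot share a
  side either, every vertex of degree~4 has four angles of $90^\circ$.

  Second, $e$ turns away from $s$, because its horizontal segment
  leaves $Q$ without crossing $s$.  So the wedge of $v$ next to $e$ in
  the direction of $s$ has angle $0^\circ$ and lies on the concave
  side of the bend.  Let this wedge send a token across $e$.  When
  this is done for all bent edges, each $0^\circ$ wedge of a hub sends
  exactly one token, namely across the one of its two edges that is
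  farther from the straight edge of that side.  The other four wedges
  of the hub have angle $90^\circ$, as all four sides are used.  Thus
  the tokens form a distribution $\tau$, and the embedding has
  representation $R(\tau)$.
\end{proof}

\subsection{Prescribing Demands}
\label{sec:demands}

Subdividing edges and attaching leaves to vertices other than hubs
changes neither the set of faces nor the sequence of faces around a
hub.  These two operations give us full control over the demands.

\begin{lemma}
  \label{lem:demands}
  Let $M$ be a connected plane multigraph with $h \ge 1$ hubs whose
  other vertices have degree at most~4.  Let $d$ assign integers to
  the faces such that $\sum_f d(f) = 5h$.  The two operations can turn
  $M$ into a hub graph with $h$ hubs and $\dem(f) = d(f)$ for all $f$,
  in time polynomial in the size of $M$ and in $\sum_f |d(f)|$.
\end{lemma}
\begin{proof}
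  Attach leaves to the vertices of degree 2 and~3 until they have
  degree~4.  Suppose there are now $n$ vertices, $m$ edges, and $L$
  leaves.  Euler's formula gives $\sum_f r(f) = 4m - 4n$, and so
  \[
    \sum_f \dem(f) = (4m - 4n) - (2m - L) + 2L
    = \sum_v (\deg(v) - 4) + 3L = 5h.
  \]

  To insert an \emph{elbow} into an edge, subdivide it and attach two
  leaves to the new vertex, both on the same side of the edge.  The
  face on that side gains two wedges at leaves and three other wedges,
  which raises its demand by~1.  The face on the opposite side gains
  one wedge, which lowers its demand by~1.

  Insert two elbows facing opposite ways into every edge.  This
  preserves the demands and yields a hub graph.  As $\dem$ and $d$
  have the same sum, either they are equal or there are faces $f$ and
  $g$ with $\dem(f) > d(f)$ and $\dem(g) < d(g)$.  In the latter case,
  take a path from $f$ to $g$ in the dual graph and insert an elbow,
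  with its leaves towards $g$, into each edge that the path crosses.
  This moves one unit of demand from $f$ to $g$ and so decreases the
  sum of $|\dem - d|$ over all faces by~2.  Repeat until $\dem = d$.
\end{proof}

\subsection{The Triple Gadget}
\label{sec:gadget}

The \emph{triple gadget} is a hub incident to four distinct faces $p$,
$z$, $y$, and $x$.  Its wedges are numbered $1, \dots, 9$ in clockwise
or counter-clockwise order.  Wedge~1 lies in $p$, wedges 2 and~3 lie
in $z$, wedge~4 lies in $y$, and wedges $5, \dots, 9$ lie in~$x$.  The
table lists two valid choices of five tokens and the number of tokens
that each face receives; see also Figure~\ref{fig:gadget}.
\[
  \begin{array}{l|c|cccc}
    \text{state} & \text{tokens} & p & x & y & z \\ \hline
    \text{selected} &
    9 \to 1,\quad 2 \to 1,\quad 5 \to 4,\quad 3 \to 4,\quad 6 \to 7
    & 2 & 1 & 2 & 0 \\
    \text{unselected} &
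    9 \to 1,\quad 2 \to 1,\quad 5 \to 4,\quad 3 \to 2,\quad 4 \to 3
    & 2 & 0 & 1 & 2
  \end{array}
\]

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=0.95,font=\footnotesize]
    \begin{scope}
      \draw[fill=black!10] (-0.6,-0.6) rectangle (0.6,0.6);
      \draw[thick] (0,0.6) -- (0,2.4) (0.6,0) -- (2.5,0)
        (0,-0.6) -- (0,-1.4) (-0.6,0) -- (-2.5,0);
      \draw[thick,blue]
        (-0.4,0.6) -- (-0.4,1.7) -- (-1.2,1.7)
        (0.4,0.6) -- (0.4,1.7) -- (1.2,1.7)
        (0.6,0.4) -- (1.7,0.4) -- (1.7,1.2)
        (0.6,-0.4) -- (1.7,-0.4) -- (1.7,-1.2)
        (-0.6,0.4) -- (-1.7,0.4) -- (-1.7,1.2);
      \node at (-1.1,1.05) {$1{:}\,p$};
      \node at (-0.6,2.05) {$2{:}\,z$};
      \node at (0.6,2.05) {$3{:}\,z$};
      \node at (1.1,1.05) {$4{:}\,y$};
      \node at (2.15,0.5) {$5{:}\,x$};
      \node at (2.15,-0.5) {$6{:}\,x$};
      \node at (1.05,-1) {$7{:}\,x$};
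      \node at (-1.1,-1) {$8{:}\,x$};
      \node at (-2.15,0.5) {$9{:}\,x$};
      \node at (0,-1.85) {(a)};
    \end{scope}
    \begin{scope}[xshift=6.3cm]
      \draw[fill=black!10] (-0.6,-0.6) rectangle (0.6,0.6);
      \draw[thick] (0.4,0.6) -- (0.4,3.3) (0.6,0) -- (1.8,0)
        (0,-0.6) -- (0,-1.4) (-0.6,0) -- (-2.5,0);
      \draw[thick,blue]
        (-0.4,0.6) -- (-0.4,1.5) -- (-1.2,1.5)
        (-0.2,0.6) -- (-0.2,1.95) -- (-1.2,1.95)
        (0,0.6) -- (0,2.4) -- (-1.2,2.4)
        (0.2,0.6) -- (0.2,2.85) -- (-1.2,2.85)
        (-0.6,0.4) -- (-1.7,0.4) -- (-1.7,1.2);
      \node at (-1.1,0.95) {$1{:}\,p$};
      \node at (-0.8,1.72) {$2{:}\,z$};
      \node at (-0.8,2.17) {$3{:}\,z$};
      \node at (-0.8,2.62) {$4{:}\,y$};
      \node at (-0.8,3.1) {$5{:}\,x$};
      \node at (1.1,0.95) {$6{:}\,x$};
      \node at (1.1,-1) {$7{:}\,x$};
      \node at (-1.1,-1) {$8{:}\,x$};
      \node at (-2.15,0.5) {$9{:}\,x$};
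      \node at (0,-1.85) {(b)};
    \end{scope}
  \end{tikzpicture}
  \caption{The triple gadget when (a)~selected and (b)~unselected.
    Each wedge is labeled with its number and its face.  Each bend
    carries a token from its concave side to its convex side.}
  \label{fig:gadget}
\end{figure}

Other choices are possible, but these two are extremal.

\begin{lemma}
  \label{lem:gadget}
  Suppose that in a distribution a triple gadget gives two tokens to
  $p$, and $\xi$, $\eta$, $\zeta$ tokens to $x$, $y$, $z$,
  respectively.  Then $2\eta + \zeta \le 4$, with equality only if
  $(\xi, \eta, \zeta)$ is $(1,2,0)$ or $(0,1,2)$.
\end{lemma}
\begin{proof}
  As $p$ receives two tokens, $2 \to 1$ is present.  This excludes $1
  \to 2$ and $2 \to 3$, so $z$ can receive only $3 \to 2$ and $4 \to
  3$.  Thus $\zeta \le 2$.  The face $y$ can receive only $3 \to 4$
  and $5 \to 4$, so $\eta \le 2$.  If $\eta = 2$, then $3 \to 4$ is
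  present.  This excludes $3 \to 2$ and $4 \to 3$, so $\zeta = 0$.
  Hence $2\eta + \zeta \le 4$, with equality only for $(\eta, \zeta) =
  (2,0)$ and $(\eta, \zeta) = (1,2)$.  Finally, $\xi = 3 - \eta -
  \zeta$.
\end{proof}

\subsection{Putting Things Together}
\label{sec:together}

Let $(X, Y, Z, T)$ be an instance of \textsc{Planar 3DM}, and embed
its incidence graph in the plane.  We turn the elements into faces by
passing to a dual graph.

Give each triple $t = (x,y,z)$ a new pendant neighbor $p_t$, placed
between the edges $tx$ and $tz$.  Replace $t$ and its four edges by a
cycle $p_t, z, y, x$ that runs closely along these edges and bounds a
quadrangular face.  Outside these quadrangles, add edges until the
multigraph is connected, and then cut triangles off the long faces
until every face has length at most~4.  Loops and parallel edges are
allowed here.

The dual multigraph is connected and has maximum degree~4.  Its faces
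correspond to the elements and to the vertices $p_t$, and we name them
accordingly.  The quadrangle of $t = (x,y,z)$ has become a vertex
whose four wedges lie in $p_t$, $z$, $y$, and $x$, in this order.
Attach to this vertex one leaf in $z$ and four leaves in $x$, which
makes it a triple gadget.  Call the resulting multigraph $M$, and
choose any face as its outer face.

Let $n_a$ be the number of triples containing the element $a$.  For $t
\in T$, $x \in X$, $y \in Y$, and $z \in Z$, we set
\[
  d(p_t) = 2, \qquad d(x) = 1, \qquad d(y) = n_y + 1, \qquad
  d(z) = 2n_z - 2.
\]
These numbers add up to $2|T| + q + (|T| + q) + (2|T| - 2q) = 5|T|$.
So Lemma~\ref{lem:demands} turns $M$, in polynomial time, into a hub
graph $G$ with $|T|$ hubs and with these demands.

\begin{theorem}
  \label{thm:main}
  \textsc{Kandinsky Bend Minimization} is NP-complete, already for
  plane graphs of maximum degree~9.  The same holds if empty faces are
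  permitted, if every edge is limited to one bend, or if both changes
  are made.
\end{theorem}
\begin{proof}
  Membership in NP is routine.  We may assume that $k$ is at most the
  number of edges, since one bend per edge always
  suffices~\cite{fkk-97}.  An embedding with at most $k$ bends then
  serves as a certificate.  It has polynomial size once we discard the
  grid lines that are not needed for a box, an edge, or one cell in
  each nonempty face.

  By Lemma~\ref{lem:tokens}, in each of the four variants $(G, 5|T|)$
  is a yes-instance if and only if $G$ has a feasible distribution.
  We show that this is the case if and only if $T$ contains a perfect
  matching.

  Given a perfect matching, put the gadgets of its triples into the
  selected state and all others into the unselected state.  Every
  $p_t$ receives two tokens.  An element $a$ lies in one selected and
  $n_a - 1$ unselected triples.  So $x \in X$ receives one token, $y
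  \in Y$ receives $2 + (n_y - 1)$ tokens, and $z \in Z$ receives
  $2(n_z - 1)$ tokens.  The distribution is feasible.

  Conversely, take a feasible distribution, and let the gadget of $t =
  (x,y,z)$ give $\xi_t$, $\eta_t$, $\zeta_t$ tokens to $x$, $y$, $z$.
  It gives two tokens to $p_t$, because it is the only hub incident to
  this face.  Hence $2\eta_t + \zeta_t \le 4$ by
  Lemma~\ref{lem:gadget}.  On the other hand,
  \[
    \sum_{t \in T} (2\eta_t + \zeta_t)
    = 2\sum_{y \in Y} d(y) + \sum_{z \in Z} d(z)
    = 2(|T| + q) + (2|T| - 2q) = 4|T|.
  \]
  So equality holds for every $t$, and $(\xi_t, \eta_t, \zeta_t)$ is
  $(1,2,0)$ or $(0,1,2)$.  Let $S$ be the set of triples of the first
  kind, and let $s_a$ be the number of triples in $S$ that contain the
  element $a$.  The face $a$ receives $s_a$ tokens if $a \in X$, it
  receives $n_a + s_a$ tokens if $a \in Y$, and it receives $2n_a -
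  2s_a$ tokens if $a \in Z$.  Comparing with $d(a)$ gives $s_a = 1$ in
  each case.  Thus $S$ is a perfect matching.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the NP-completeness of bend minimization in the
Kandinsky model from one local conflict: the token $3 \to 4$ competes
with $3 \to 2$ for a wedge and with $4 \to 3$ for an edge.  Since our
instances leave no room for bends beyond those forced by the degrees,
the variants with empty faces and with one bend per edge needed no
separate argument.

Our gadget has degree~9.  What is the smallest maximum degree for
which the problem is NP-hard?

\begin{thebibliography}{9}

\bibitem{bdd-00}
P.~Bertolazzi, G.~Di~Battista, and W.~Didimo.
\newblock Computing orthogonal drawings with the minimum number of
  bends.
\newblock {\em IEEE Transactions on Computers}, 49(8):826--840, 2000.

\bibitem{bbr-14}
T.~Bläsius, G.~Brückner, and I.~Rutter.
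\newblock Complexity of higher-degree orthogonal graph embedding in
  the Kandinsky model.
\newblock In {\em European Symposium on Algorithms (ESA'14)}.
  Springer, 2014.  Full version: arXiv:1405.2300.

\bibitem{df-86}
M.~E. Dyer and A.~M. Frieze.
\newblock Planar 3DM is NP-complete.
\newblock {\em Journal of Algorithms}, 7(2):174--184, 1986.

\bibitem{e-03}
M.~Eiglsperger.
\newblock {\em Automatic Layout of UML Class Diagrams: A
  Topology-Shape-Metrics Approach}.
\newblock PhD thesis, Universität Tübingen, 2003.

\bibitem{fkk-97}
U.~Fößmeier, G.~Kant, and M.~Kaufmann.
\newblock 2-visibility drawings of planar graphs.
\newblock In {\em Graph Drawing (GD'96)}, volume 1190 of {\em LNCS},
  pages 155--168. Springer, 1997.

\bibitem{fk-95}
U.~Fößmeier and M.~Kaufmann.
\newblock Drawing high degree graphs with low bend numbers.
\newblock In {\em Graph Drawing (GD'95)}, volume 1027 of {\em LNCS},
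  pages 254--266. Springer, 1996.

\bibitem{gt-01}
A.~Garg and R.~Tamassia.
\newblock On the computational complexity of upward and rectilinear
  planarity testing.
\newblock {\em SIAM Journal on Computing}, 31(2):601--625, 2001.

\bibitem{t-87}
R.~Tamassia.
\newblock On embedding a graph in the grid with the minimum number of
  bends.
\newblock {\em SIAM Journal on Computing}, 16(3):421--444, 1987.

\end{thebibliography}

\end{document}
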